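\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rad}{\Psi_{\rm rad}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{Sharp Conditions for the Exponential Decay of a Tonks--Girardeau Gas
from a Double-Well Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ impenetrable bosons that leave a box through a delta barrier of
strength $\eta$. The box is divided by a second barrier of strength $\alpha$. We
derive the leading decay rates in closed form and prove a decay law for the
$N$-particle wave function, with an error bound uniform in time and in $\alpha$.
This gives necessary and sufficient conditions for the ``radiating state''
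approximation, so far tested only numerically. For even $N$ it is accurate in
norm if and only if $N/\eta\to0$, whatever $\alpha$ is. It describes the state
conditioned on no escape if and only if $N^2\ln(N+2)/\eta^2\to0$. The logarithm
comes from an orthogonality catastrophe, whose exponent we determine. For odd
$N$ the conditional description also requires $\alpha/\eta\to0$. Otherwise the
decay is a sum of two exponentials with explicit weights.
\end{abstract}

\section{Introduction}

Escape through a barrier is the basic example of quantum decay, and Winter's
trap \cite{winter}, a hard wall facing a delta barrier, is its standard solvable
version. The Tonks--Girardeau (TG) gas \cite{gir} extends it to many interacting
particles. The tunnelling of this gas was studied in \cite{dc06}, its long-time
decay in \cite{dc11}, and its exponential stage in \cite{pons}. Ko\'scik added a
splitting barrier and observed that the decay rate responds to it mainly when
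$N$ is odd \cite{kos20,kos23}. In \cite{kos23} he also tested the radiating
state (cf.\ \cite{pvz}), that is, the initial state multiplied by a decaying
exponential. In numerical examples it reproduced the density inside the trap,
and it failed above a critical particle number. For one particle, there are
large-barrier expansions \cite{as}, an analysis of the resonance doublets of two
strong delta barriers \cite{sss}, and rigorous decay laws for truncated Gamow
functions \cite{skib}. The recent work \cite{twi} addresses long-time tails,
including that of the mean particle number of a Fermi gas. We know of no error
bound for the many-body radiating state that is uniform in $N$ or in the
splitting barrier.

Here we determine when the radiating state is valid and what replaces it for odd
$N$. We keep the potential of \cite{kos20,kos23}. With $\hbar$, the mass and the
half-width of the trap set to one, it is
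\begin{equation}
V(x)=\begin{cases}\infty,&x\le-1,\\
\alpha\delta(x)+\eta\delta(x-1),&x>-1,\end{cases}
\qquad \alpha\ge0,\quad \eta>0 .
\end{equation}
All three parameters $N,\alpha,\eta$ may vary together. Section~\ref{sec:res}
derives the rates (Theorem~\ref{t:rate}), the decay law (Theorem~\ref{t:law})
and matching lower bounds (Theorem~\ref{t:low}), and combines them into the
validity criteria (Theorem~\ref{t:iff}). Section~\ref{sec:con} summarises the
findings and their limits.

\section{Results}\label{sec:res}

The gas starts in the ground state of the closed trap $\Delta=[-1,1]$, and the
right barrier takes its finite value at $t=0$. The orbitals of the closed trap
\cite{kos20} have energies $e_k=q_k^2/2$ and form doublets, labelled by
$n=n_k=\lceil k/2\rceil$:
\[
\varphi_{2n-1}=A_{2n-1}\sin q_{2n-1}(1-|x|),\qquad
\varphi_{2n}=\sgn(x)\sin q_{2n}(1-|x|).
\]
Here $q_{2n}=n\pi$ and $A_{2n}=1$, while for $k=2n-1$
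\begin{equation}\label{q}
q_k\cot q_k=-\alpha,\qquad (n-\tfrac12)\pi\le q_k<n\pi,\qquad
A_k^2=\frac{q_k^2+\alpha^2}{q_k^2+\alpha^2+\alpha}.
\end{equation}
In both cases $\varphi_k'(1)=-A_kq_k$.

Throughout, $c$ and $C$ are sufficiently small and sufficiently large positive
constants. They, and the constants in $O$, $\lesssim$ and $\asymp$, do not
depend on $N,\alpha,\eta$ or $t$. The operator, trace and Hilbert--Schmidt norms
are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$.

Let $H=-\frac12\partial_x^2+V$, and let $K=K(t)$ be the compression of
$e^{-iHt}$ to $L^2(\Delta)$. The Bose--Fermi map multiplies all wave functions
by the same sign factor \cite{gir}. It preserves scalar products, so we may work
with Slater determinants. The initial state, and the part of the evolved state
in $\Delta^N$, are
\[
\Psi_N=\varphi_1\wedge\dots\wedge\varphi_N,\qquad
\Psi(t)=K\varphi_1\wedge\dots\wedge K\varphi_N .
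\]
The non-escape probability is $P^{(N)}(t)=\|\Psi(t)\|^2$. The fidelity
conditioned on no escape is
$F(t)=|\langle\Psi_N,\Psi(t)\rangle|^2/P^{(N)}(t)$.

Let $\cH_N$ be the span of $\varphi_1,\dots,\varphi_N$, and let $K_{ij}$ be the
blocks of $K$ on $\cH_N\oplus\cH_N^\perp$. Since $H$ is real,
$K_{12}=K_{21}^{T}$. We have $\langle\Psi_N,\Psi\rangle=\det K_{11}$ and
$P^{(N)}=\det(K_{11}^*K_{11}+K_{21}^*K_{21})$. If $K_{11}$ is singular, then
$F=0$. Otherwise, because $\|K\|\le1$,
\begin{equation}\label{F}
1/F=\det(1+X^*X)\ge1+\|K_{21}\|_2^2,\qquad X=K_{21}K_{11}^{-1}.
\end{equation}

Let $p_k$ be the resonance poles in the fourth quadrant, and put $E_k=p_k^2/2$
and $\Gamma_k=-2\im E_k$. The sums over $k\le N$ are denoted by $E^{(N)}$ and
$\Gamma^{(N)}$. The radiating state of \cite{kos23} is
\[
\rad(t)=e^{-iE^{(N)}t}\,\Psi_N .
\]

\paragraph{Decay rates.}
Opening the trap detunes the right well from the left one and so mixes each
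doublet. We describe this by an angle $\theta\in[0,\pi/4)$:
\[
\tan2\theta=\frac{\alpha}{2\eta},\qquad
s=\sin2\theta=\frac{\alpha}{\sqrt{\alpha^2+4\eta^2}},\qquad
r_k=\cos\theta-(-1)^k\sin\theta,
\]
\[
\chi_{2n-1}=\cos\theta\,\varphi_{2n-1}+\sin\theta\,\varphi_{2n},\qquad
\chi_{2n}=\cos\theta\,\varphi_{2n}-\sin\theta\,\varphi_{2n-1}.
\]
Note that $r_k^2=1-(-1)^ks$. Doublets for two strong barriers were treated in
\cite{sss}. We need estimates that hold for every $\alpha$.

\begin{theorem}\label{t:rate}
For $k\le c\eta$ and all $\alpha\ge0$, we have $p_k=q_k+O(k/\eta)$ and
\begin{equation}\label{rate}
\Gamma_k=\frac{1-(-1)^ks}{4\eta^2}\,A_k^2q_k^3\,[1+O(k/\eta)].
\end{equation}
The Gamow function $u_k$, restricted to $\Delta$, can be normalised so that
\begin{equation}\label{u}
\|u_k-\chi_k\|\lesssim\frac k\eta,\qquad
u_k(1)=\frac{r_kA_kq_k}{2\eta}\,[1+O(k/\eta)].
\end{equation}
If $2n\le c\eta$ and $\alpha\ge Cn$, then
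\begin{equation}\label{split}
E_{2n}-E_{2n-1}=\frac{(n\pi)^2}{2\eta s}
\Big[1+O\Big(\frac{n}{\min\{\alpha,\eta\}}\Big)\Big].
\end{equation}
\end{theorem}

\begin{proof}
Call $u$ an interior solution if $-u''+2\alpha\delta(x)u=p^2u$ on $\Delta$ and
$u(-1)=0$. Put $\beta=2\eta-ip$ and $B_pu=u'(1)+\beta u(1)$. The solution
continues as an outgoing wave exactly when $B_pu=0$. Integration by parts gives
\begin{equation}\label{flux}
\|u'\|^2+2\alpha|u(0)|^2+\beta|u(1)|^2-p^2\|u\|^2=\overline{u(1)}\,B_pu .
\end{equation}

For $|p|\le\eta/2$ define, with principal branches,
\[
b=\sqrt{\beta^2+p^2}=2\eta\sqrt{1-ip/\eta},\qquad
W=\sqrt{\alpha^2+b^2},\qquad \xi=\arctan(p/\beta).
\]
The function equal to $\sin p(1+x)$ for $x<0$ and to $\rho\sin(p(1-x)+\xi)$ for
$x>0$ satisfies both end conditions. With $y=p\cot p$, continuity at $0$ reads
$\rho=b/(\beta+y)$. The jump condition then reads $\rho-1/\rho=2\alpha/b$. The
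pole equation therefore splits into two:
\begin{equation}\label{pole}
p\cot p=-a_\mp(p),\qquad a_\mp=\alpha+\beta\mp W,\qquad
\rho=(\alpha\pm W)/b .
\end{equation}
The upper signs will give odd $k$ and the lower signs even $k$.

Since $|a_+|\ge\eta$, the lower equation is $\sin p=O(k/\eta)$ near $q_k=n\pi$.
Rouch\'e's theorem gives a root within $O(k/\eta)$ of $q_k$. Using
$a_+a_-=2\alpha\beta-p^2$, we write the upper equation as
\[
p\cos p+\alpha\sin p=\frac{p}{2\beta}\,[\,p\sin p-(a_+-2\beta)\cos p\,].
\]
Near $q_k$ we have $a_+-2\beta=\alpha+(\alpha^2+p^2)/(W+\beta)=O(\alpha+k)$, so
the right side is $O((\alpha+k)k/\eta)$. The left side vanishes at $q_k$. Its
derivative there has modulus at least $\sqrt{q_k^2+\alpha^2}$, and its second
derivative is $O(\alpha+k)$ nearby. Rouch\'e's theorem on $|p-q_k|=Ck/\eta$
again gives a root.

At these roots $b$ and $W$ differ from their values at $p=0$ by factors
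$1+O(k/\eta)$. Up to such a factor, $\rho=r_1/r_2$ for odd $k$, and
$\rho=-b/(\alpha+W)=-r_2/r_1$ for even $k$. Multiply the solution by
$A_kr_k/\rho$. Then $u_k(1)=A_kr_kp_k/b$ and
\[
u_k=[\cos\theta-(-1)^k\sin\theta\,\sgn x]\,\varphi_k+O(k/\eta).
\]
By \eqref{q}, $\sgn(x)\varphi_{2n-1}-\varphi_{2n}=O(n/\alpha)$. Since
$\sin\theta\le\alpha/(4\eta)$, this proves \eqref{u}. The imaginary part of
\eqref{flux} is $\Gamma_k\|u_k\|^2=|u_k(1)|^2\re p_k$, which gives \eqref{rate}.

Next let $a=\min\{\alpha,\eta\}\ge Cn$. We have $a_\mp(p)=a_\mp(0)+O(|p|)$ and
$a_+(0)\ge a_-(0)\asymp a$. So \eqref{pole} gives
$p_k=n\pi-n\pi/a_\mp(0)+O(n^2/a^2)$. Equation \eqref{split} follows from
$1/a_-(0)-1/a_+(0)=1/(2\eta s)\asymp1/a$. In particular
$\re p_{2n-1}<\re p_{2n}$. This ordering also holds for $\alpha<Cn$, where
$q_{2n}-q_{2n-1}\gtrsim1$.

It remains to check that no pole was missed. Let $v$ be the interior solution
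with $v'(-1)=1$. On the boundary of the square
$|\re p|,|\im p|\le(n+\frac14)\pi$ we have $\re y>0$ and $|y|\asymp n$. Hence
\[
\frac{v'(1)}{v(1)}=\frac{y^2+2\alpha y-p^2}{2(y+\alpha)}=O(n),
\]
which is smaller in modulus than $\beta$. So $B_pv$ has as many zeros in the
square as $v(1)$, whose zeros are the $\pm q_k$. These $4n$ zeros are the points
$p_k$ and $-\overline{p_k}$ with $k\le2n$.
\end{proof}

From now on $\epsilon=N/\eta$. The parity effect was measured in \cite{kos23} by
$\gamma^{(N)}=\Gamma^{(N)}/\Gamma^{(N)}_{\alpha=0}-1$. For $\epsilon\le c$,
Eq.~\eqref{rate} gives
\begin{equation}\label{gamma}
\gamma^{(N)}=\frac{32}{\pi^3N^2(N+1)^2}
\sum_{k=1}^N[1-(-1)^ks]A_k^2q_k^3-1+O(\epsilon).
\end{equation}
For $\alpha\ll\eta$ the terms with even $k$ do not depend on $\alpha$ at leading
order. Therefore
\begin{equation}\label{ratio}
\gamma^{(2n)}=\Big(\frac{2n-1}{2n+1}\Big)^2\gamma^{(2n-1)}
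+O\Big(\frac{n+\alpha}{\eta}\Big).
\end{equation}
In this regime the rates for $2n-1$ and $2n$ atoms shift by the same amount. The
even system looks less sensitive only because its reference rate is larger. For
$\alpha\ge1$ we may insert $A_k^2q_k^3=(n_k\pi)^3[1+O(1/\alpha)]$ and sum the
cubes:
\begin{equation}\label{gbig}
\gamma^{(N)}=O(\alpha^{-1}+\epsilon)+
\begin{cases}(2N+3)/(N+1)^2,&N\text{ even},\\
[2N+5+4s(N+1)]/N^2,&N\text{ odd}.\end{cases}
\end{equation}
Thus at fixed $N$ the even rate saturates, while the odd rate rises a second
time at $\alpha\sim\eta$.

\paragraph{Evolution of the Gamow functions.}
The use of truncated Gamow functions as approximately decaying states follows
Skibsted \cite{skib}. To control a determinant we need the remainder for many
orbitals at once, in trace norm.

\begin{lemma}\label{lem}
Let $M\le c\eta$ be even. Define $U$ and $\cE$ on $\cH_M$ by $U\chi_k=u_k$ and
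$\cE\chi_k=e^{-iE_kt}\chi_k$, and put $R=KU-U\cE$. For all $t\ge0$,
\begin{equation}\label{UR}
\|U-1\|\lesssim M/\eta,\qquad \|R\|_1\lesssim M/\eta,\qquad
\|K|_{\cH_M}-\cE\|\lesssim M/\eta .
\end{equation}
\end{lemma}

\begin{proof}
The $2\times2$ diagonal blocks of $U-1$ are $O(M/\eta)$ by \eqref{u}. For
$n_l\ne n_k$, Green's identity gives
\begin{equation}\label{ov}
\langle\varphi_l,u_k\rangle
=\frac{A_lu_k(1)}2\Big(\frac1{q_l-p_k}+\frac1{q_l+p_k}\Big).
\end{equation}
Here $(q_l\mp p_k)^{-1}=[\pi(n_l\mp n_k)]^{-1}+O((n_l-n_k)^{-2})$. By Hilbert's
inequalities \cite{hlp}, the matrices $1/(n+n')$ and $1/(n-n')$, the latter with
zero diagonal, have norm at most $\pi$ on $\ell^2$. The error matrix has bounded
row and column sums. Since $|u_k(1)|\lesssim M/\eta$, the first bound follows.

Let $w_p$ be the interior solution with $B_pw_p=1$. By \eqref{flux} there are no
poles in the closed first quadrant, so $w_p$ is continuous there. For $z=p^2/2$
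with $\im z>0$, the restriction of $(H-z)^{-1}u_k$ to $\Delta$ is
\[
\frac{u_k}{E_k-z}-\frac{2iu_k(1)}{p+p_k}\,w_p .
\]
Indeed, this function solves the inhomogeneous equation and is annihilated by
$B_p$. It follows that
$\int_0^\infty e^{izt}R\chi_k\,dt=-2u_k(1)w_p/(p+p_k)$. Fourier inversion along
the real $z$ axis gives
\begin{equation}\label{R}
R\chi_k=-\frac{u_k(1)}\pi\,I[h_k],\qquad h_k=\frac1{p+p_k},\qquad
I[h]=\int_{\mathcal C}h(p)\,p\,w_p\,e^{-ip^2t/2}\,dp ,
\end{equation}
where $\mathcal C$ runs from $i\infty$ to $0$ and then to $+\infty$. The
estimates below show that the integral converges absolutely against every
function in $L^2(\Delta)$, which justifies the inversion.

We claim that $|h|\le1/(|p|+j)$ on $\mathcal C$ implies
$\|I[h]\|\lesssim j^{-1/2}$. For real $p$, the function $\sqrt{2/\pi}\,p\,w_p$
is, up to a phase, the delta-normalised continuum state $\psi_p$ restricted to
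$\Delta$. By Parseval's identity the real half-axis contributes at most
$\sqrt{\pi/2}\,\|h\|_{L^2(0,\infty)}\lesssim j^{-1/2}$. For $p=i\kappa$,
Eq.~\eqref{flux} gives
$\kappa^2\|w_p\|^2\le w_p(1)-\kappa w_p(1)^2\le1/(4\kappa)$. The imaginary
half-axis thus contributes at most
$\int_0^\infty\kappa^{-1/2}(\kappa+j)^{-1}d\kappa=\pi j^{-1/2}$. This proves the
claim.

Now sum \eqref{R} by parts, replacing $h_{M+1}$ by $0$:
\[
R=-\frac1\pi\sum_{j=1}^M\big|I[h_j-h_{j+1}]\big\rangle
\sum_{k\le j}u_k(1)\langle\chi_k| .
\]
Each term has rank one, and its bra has norm $O(j^{3/2}/\eta)$. For $j<M$ we
have $|h_j-h_{j+1}|\lesssim j^{-1}(|p|+j)^{-1}$, so the ket has norm
$O(j^{-3/2})$. The last ket has norm $O(M^{-1/2})$. Hence
$\|R\|_1\lesssim M/\eta$. The third bound in \eqref{UR} follows from the first
two.
\end{proof}

\paragraph{The $N$-particle decay law.}
For even $N$ put $\Psi_*=\rad$. For odd $N$ put
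\begin{equation}\label{star}
\Psi_*(t)=e^{-iE^{(N-1)}t}\,\Psi_{N-1}\wedge
\big(\cos\theta\,e^{-iE_Nt}\chi_N-\sin\theta\,e^{-iE_{N+1}t}\chi_{N+1}\big),
\end{equation}
where $\Psi_0$ is the vacuum. We also define
\[
T_N=\frac{(N+\eta)^2}{N^3},\qquad
\Lambda(t)=\ln\big(2+\min\{N,N^2t\}\big),\qquad
\Lambda_0=\ln\big(2+\min\{N,\epsilon^{-2}\}\big).
\]
For $\epsilon\le c$, the time $T_N$ is of the order of the lifetime of the
fastest-decaying orbital. Since $\Gamma^{(N)}T_N\asymp N$, it covers of order
$N$ lifetimes of the $N$-particle state.

\begin{theorem}\label{t:law}
For $N\le c\eta$ and all $\alpha\ge0$,
\begin{equation}\label{abs}
\sup_{t\ge0}\|\Psi(t)-\Psi_*(t)\|\lesssim\epsilon\sqrt{\Lambda_0}.
\end{equation}
If also $\epsilon^2\ln(N+2)\le1$, then
\begin{equation}\label{rel}
\|\Psi(t)-\Psi_*(t)\|\lesssim\epsilon\sqrt{\ln(N+2)}\;\|\Psi_*(t)\|
\qquad(0\le t\le T_N).
\end{equation}
\end{theorem}

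\begin{proof}
Let $N$ be even until the last step, and apply Lemma~\ref{lem} with $M=N$.
Denote the components of $U$ in $\cH_N$ and $\cH_N^\perp$ by $S$ and $Y$, and
those of $R$ by $R_1$ and $R_2$. Then $\|S-1\|$, $\|Y\|$ and $\|R_i\|_1$ are
$O(\epsilon)$, and
\begin{equation}\label{blocks}
K_{11}S=S\cE+R_1-K_{12}Y,\qquad K_{21}S=Y\cE-K_{22}Y+R_2 .
\end{equation}

\emph{Step 1: a short-time estimate.} Put $Q=1+N^2t$. Fix a smooth $\zeta$
supported in $(-1,1)$ with $\zeta(0)=1$. For $l\le2N$ extend $\varphi_l$ by zero
and set
\[
\tilde\varphi_l(x)=\varphi_l(x)-\frac{\varphi_l'(1)}{2\eta}\,\zeta(N(x-1)).
\]
This function obeys both jump conditions, so it lies in the domain of $H$.
Moreover $\|\tilde\varphi_l-\varphi_l\|\lesssim\epsilon N^{-1/2}$ and
$\|(H-e_l)\tilde\varphi_l\|\lesssim\epsilon N^{3/2}$. Duhamel's formula gives
\begin{equation}\label{short}
\|K\varphi_l-e^{-ie_lt}\varphi_l\|\lesssim\epsilon QN^{-1/2}.
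\end{equation}

\emph{Step 2: transitions across the Fermi level.} For $k\le N<l$ put
$m=n_l-n_k$. By \eqref{ov}, the entries $Y_{lk}=\langle\chi_l,u_k\rangle$ are
$O(\epsilon/m)$. Each value of $m$ occurs for $4\min\{m,N/2\}$ pairs $(l,k)$.

For $D=1,2,4,\dots$ with $D\le N/(2Q^2)$, let $Y_D$ contain the entries with
$D/2<m\le D$. Let $D_0$ be the largest such $D$, or $0$ if there is none. Put
$Y_{\rm near}=\sum_DY_D$ and $Y_{\rm far}=Y-Y_{\rm near}$. Counting entries
gives
\[
\|Y_D\|_2\lesssim\epsilon,\qquad
\|Y_{\rm far}\|_2^2\lesssim\epsilon^2\Big(1+\ln\frac N{D_0+1}\Big)
\lesssim\epsilon^2\Lambda(t).
\]
The indices of $Y_D$ lie within $2D$ of $N$. For these indices $e^{-iE_kt}$ and
$e^{-ie_lt}$ both equal $e^{-ie_Nt}+O(QD/N)$. On the span of
$\varphi_{N+1},\dots,\varphi_{N+2D}$, Eq.~\eqref{short} shows that $K$ differs
from the closed-trap evolution by $O(\epsilon Q\sqrt{D/N})$ in Hilbert--Schmidt
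norm. The closed-trap evolution preserves $\cH_N^\perp$. Therefore
\[
\|Y_D\cE-K_{22}Y_D\|_2\lesssim\epsilon Q\sqrt{D/N},\qquad
\|K_{12}Y_D\|_1\lesssim\epsilon^2Q\sqrt{D/N}.
\]
The sums over $D$ are geometric, so
\begin{equation}\label{near}
\|Y_{\rm near}\cE-K_{22}Y_{\rm near}\|_2\lesssim\epsilon,\qquad
\|K_{12}Y_{\rm near}\|_1\lesssim\epsilon^2 .
\end{equation}
The second equation in \eqref{blocks} now gives
$\|K_{12}\|_2=\|K_{21}\|_2\lesssim\epsilon\sqrt\Lambda$. Using
$\|K_{12}Y_{\rm far}\|_1\le\|K_{12}\|_2\|Y_{\rm far}\|_2$, we obtain
$\|K_{12}Y\|_1\lesssim\epsilon^2\Lambda$.

\emph{Step 3: the determinant.} Let $\Gamma_{\max}=\max_{k\le N}\Gamma_k$ and
$\mu=\epsilon e^{\Gamma_{\max}t/2}$. Suppose that $\mu\le\mu_0$, a small
absolute constant. The first equation in \eqref{blocks} reads
\begin{equation}\label{Z}
K_{11}=S(1+Z)\cE S^{-1},\qquad Z=S^{-1}(R_1-K_{12}Y)\cE^{-1}.
\end{equation}
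Here $\|Z\|\lesssim\mu$ and $\|Z\|_1\lesssim\mu+\mu^2\Lambda$. Hence
$\det K_{11}=e^{-iE^{(N)}t+g}$ with
$|g|=|\operatorname{tr}\ln(1+Z)|\le2\|Z\|_1$. Also
$\|X\|_2\lesssim\mu\sqrt\Lambda$. Splitting $\Psi$ into its component along
$\Psi_N$ and the rest, we find
\[
\|e^{iE^{(N)}t}\Psi-\Psi_N\|^2=|e^g-1|^2+|e^g|^2[\det(1+X^*X)-1].
\]
Since $\det(1+X^*X)\le e^{\|X\|_2^2}$, this yields
\begin{equation}\label{master}
\|\Psi-\rad\|\lesssim\mu\sqrt\Lambda\;e^{C\mu^2\Lambda}\,e^{-\Gamma^{(N)}t/2}.
\end{equation}
For $t\le T_N$ we have $\mu\lesssim\epsilon$, and \eqref{rel} follows.

\emph{Step 4: all times.} Suppose first that $\mu\le\mu_0$. For $N=2$, the right
side of \eqref{master} is $O(\epsilon)$. For $N\ge4$ put $\tau=N^4t/\eta^2$. The
rates with odd $k$ are $\asymp k^3/\eta^2$, so
$(\Gamma^{(N)}-\Gamma_{\max})t\gtrsim\tau$. Also
$\Lambda\le\Lambda_0+\ln(1+\tau)$.

Moreover $e^{C\mu^2\Lambda}\lesssim1+\tau$. For $\tau\le N$ this holds because
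$\mu\lesssim\epsilon$ and $\epsilon^2\Lambda_0\lesssim1$. For $\tau>N$ it holds
because $C\mu_0^2\le1$ and $e^\Lambda\le N+2$. The right side of \eqref{master}
is therefore
\[
\lesssim\epsilon\sqrt{\Lambda_0+\ln(1+\tau)}\,(1+\tau)e^{-c\tau}
\lesssim\epsilon\sqrt{\Lambda_0}.
\]
If instead $\mu>\mu_0$, then $\|\rad\|\le e^{-\Gamma_{\max}t/2}\lesssim\epsilon$.
Hadamard's inequality and \eqref{UR} give
$\|\Psi\|\le\min_{k\le N}\|K\chi_k\|\lesssim\epsilon$. This proves \eqref{abs}.

\emph{Step 5: odd $N$.} We have
$\varphi_N=\cos\theta\,\chi_N-\sin\theta\,\chi_{N+1}$. By \eqref{UR},
$K\varphi_N$ equals the bracket in \eqref{star} up to $O(\epsilon)$. The bracket
is orthogonal to $\cH_{N-1}$, and its norm is $\asymp1$ for $t\le T_N$. Apply
the even case to the other $N-1$ orbitals, and use
$\|\Phi\wedge f\|\le\|\Phi\|\|f\|$ for a one-particle state $f$.
\end{proof}

With the errors of Theorem~\ref{t:law}, the non-escape probability is
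\begin{equation}\label{P}
P^{(N)}(t)\simeq\begin{cases}
e^{-\Gamma^{(N)}t},&N\text{ even},\\
e^{-\Gamma^{(N-1)}t}\big(\cos^2\!\theta\,e^{-\Gamma_Nt}
+\sin^2\!\theta\,e^{-\Gamma_{N+1}t}\big),&N\text{ odd}.\end{cases}
\end{equation}
A filled doublet is unchanged by the rotation through $\theta$, whereas an
unpaired atom is shared between two resonances. For $\alpha\gg\eta$ the two
weights tend to $1/2$ and $\Gamma_{N+1}/\Gamma_N\to0$. The slow component is the
atom held in the left well. Because \eqref{rel} is a relative bound on the whole
wave function, it controls in $L^1$ every spatial distribution conditioned on no
escape. This includes the density examined in \cite{kos23}.

\paragraph{Lower bounds.}
We now show that the restrictions on $N$ cannot be relaxed.

\begin{theorem}\label{t:low}
(a) There is an absolute constant $\sigma\in(0,1)$ such that for all $N$,
$\alpha$ and $\eta$, at $t=\sigma/N^2$,
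\[
P^{(N)}(t)\ge\tfrac12,\qquad 1-F(t)\gtrsim N^2/(N+\eta)^2 .
\]
(b) For even $N\le c\eta$, all $\alpha\ge0$ and $0<t\le T_N$,
\begin{equation}\label{oc}
-\frac1t\int_0^t\ln F(t')\,dt'=\frac{\epsilon^2}8\,\Lambda(t)
\Big[1+O\big(\Lambda(t)^{-1/2}+\epsilon+t/T_N\big)\Big].
\end{equation}
\end{theorem}

\begin{proof}
(a) Take $\psi_p$ real, and put $\lambda=p^2/2$ and $d\nu=\psi_p(1)^2dp$.
Green's identity gives
$\langle\psi_p,\varphi_k\rangle=\varphi_k'(1)\psi_p(1)/[2(\lambda-e_k)]$. With
$f(\lambda)=e^{-i\lambda t}$ we get
\[
\langle\varphi_l,K\varphi_k\rangle=\frac{\varphi_k'(1)\varphi_l'(1)}4
\int\frac{f(\lambda)\,d\nu}{(\lambda-e_k)(\lambda-e_l)} .
\]
Let $k\le N<l\le2N$. The two orbitals are orthogonal both in $L^2$ and in the
quadratic form of $H$. We may therefore subtract any affine function from $f$.
Subtracting the interpolant at $e_k,e_l$ turns the integral into
$\int f[\lambda,e_k,e_l]\,d\nu$, where brackets denote divided differences.

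For $a,a'\in[0,1/t]$ we have $|f[\lambda,a,a,a']|\lesssim t^3/(1+\lambda t)$.
This follows from $|f^{(j)}|=t^j$ and the recursion for divided differences.
Since $e_kt,e_lt=O(\sigma)$,
\[
f[\lambda,e_k,e_l]=\frac{e^{-i\lambda t}-1+i\lambda t}{\lambda^2}
+O\Big(\frac{\sigma t^2}{1+\lambda t}\Big).
\]
The imaginary part of the first term minus its real part is
\[
\frac{\lambda t-\sin\lambda t+1-\cos\lambda t}{\lambda^2}
\gtrsim\frac{t^2}{1+\lambda t}.
\]
For small $\sigma$ we conclude that
$|\langle\varphi_l,K\varphi_k\rangle|\gtrsim klJ$, where
$J=\int t^2(1+\lambda t)^{-1}d\nu$.

The quantity $J/t$ is the kernel of $(H+1/t)^{-1}$ at $x=x'=1$. It equals
$2w_{i\kappa}(1)$ with $\kappa=\sqrt{2/t}$. On $(0,1)$ the function
$w_{i\kappa}$ is a positive combination of $\cosh\kappa x$ and $\sinh\kappa x$.
Its logarithmic derivative at $1$ thus lies in $[0,\kappa\coth\kappa]$, and
$B_{i\kappa}w_{i\kappa}=1$ gives $J\asymp t/(\eta+t^{-1/2})$.

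The probability that some atom has escaped is at most the mean number outside.
Hence
\[
1-P^{(N)}\le\sum_{k\le N}\|(e^{-iHt}-e^{-ie_kt})\varphi_k\|^2
=\sum_{k\le N}\frac{\varphi_k'(1)^2}4\int|f[\lambda,e_k]|^2d\nu
\lesssim N^3J\lesssim\sigma^{3/2}.
\]
Fix $\sigma$ so small that this is at most $1/2$. Then
$\|K_{21}\|_2\gtrsim N^3J\gtrsim N/(N+\eta)$, and \eqref{F} completes part (a).

(b) We split $Y$ as in Step 2, for the time $t$. The bounds \eqref{near} then
hold at all $t'\le t$. At these times $\|\cE^{-1}\|\lesssim1$, and
\eqref{blocks} and \eqref{Z} give
\[
X=(Y\cE-K_{22}Y+R_2)\,\cE^{-1}(1+Z)^{-1}S^{-1}.
\]
In particular $\|X\|\lesssim\epsilon$, so
$-\ln F=\|X\|_2^2[1+O(\epsilon^2)]$. We simplify $X$ in four steps, measuring
errors in Hilbert--Schmidt norm.
\begin{enumerate}
\item Drop $R_2$, $Y_{\rm near}$ and the entries of $Y$ with $m>N/2$. The error
is $O(\epsilon)$, and all remaining rows have $l\le2N$.
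\item Replace $(1+Z)^{-1}S^{-1}$ by $1$ and $K_{22}\chi_l$ by
$e^{-iE_lt'}\chi_l$. By Lemma~\ref{lem} with $M=2N$, the error is
$O(\epsilon^2\sqrt\Lambda)$.
\item Replace $E_l-E_k$ by its real part $\omega_{lk}\asymp Nm$. The error is
$O(\epsilon\sqrt\Lambda\,t/T_N)$.
\item By \eqref{u}, $u_k(1)=\frac{\pi\epsilon}4[r_k+O(\epsilon+m/N)]$. So
\eqref{ov} gives $Y_{lk}=\frac\epsilon{8m}[r_lr_k+O(\epsilon+1/m+m/N)]$. Keeping
only the leading term costs $O(\epsilon+\epsilon^2\sqrt\Lambda)$.
\end{enumerate}
The resulting matrix has entries
\[
\frac{\epsilon\,r_lr_k}{8m}\big(1-e^{-i\omega_{lk}t'}\big),\qquad
D_0<m\le N/2 .
\]
Each $m$ occurs for $m$ pairs of doublets, and $\sum r_l^2r_k^2=4$ for each
pair. The average of $|1-e^{-i\omega_{lk}t'}|^2$ over $[0,t]$ is $O((Nmt)^2)$ if
$Nmt\le1$, and $2+O(1/(Nmt))$ otherwise. Since $D_0\le1/(Nt)$, the averaged
squared norm of this matrix is
\[
\frac{\epsilon^2}8\Big(\sum_{1/(Nt)<m\le N/2}\frac1m+O(1)\Big)
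=\frac{\epsilon^2}8\,[\Lambda(t)+O(1)].
\]
Minkowski's inequality, applied to the four errors, gives \eqref{oc}.
\end{proof}

For $N\to\infty$, $\epsilon\to0$ and $1/N\le t\ll T_N$, the geometric time
average of $F$ is thus
\[
N^{-(1+o(1))\,N^2/(8\eta^2)},
\]
whatever the splitting barrier. The exponent equals $2(\xi_F/\pi)^2$, where
$\xi_F=\pi N/(4\eta)$ is the phase shift produced at the Fermi level by opening
the trap. This is the form known from the orthogonality catastrophe in closed
Fermi systems \cite{and,nd,goold}. Here it is proved for a decaying gas
conditioned on no escape.

Theorem~\ref{t:low} also shows that \eqref{abs} has the exact order for even
$N\le c\eta$:
\begin{equation}\label{two}
\sup_{t\ge0}\|\Psi(t)-\rad(t)\|\asymp
\frac N\eta\sqrt{\ln\big(2+\min\{N,\eta^2/N^2\}\big)} .
\end{equation}
To see this, use $\|\Psi-\rad\|^2\ge P^{(N)}(1-F)$. If $\Lambda_0\le C$, part
(a) suffices. Otherwise take $t=\eta^2/N^4$ in part (b), so that
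$\Lambda(t)=\Lambda_0$ and the error term is small. At some $t'\le t$ we then
have $1-F\gtrsim\epsilon^2\Lambda_0$, while $P^{(N)}\gtrsim1$ by \eqref{abs}.

\paragraph{Validity of the radiating state.}
Take any sequence of parameters $(N,\alpha,\eta)$ with $N$ of fixed parity. We
call the radiating state \emph{accurate in norm} if
$\sup_{t\ge0}\|\Psi-\rad\|\to0$. We call it \emph{conditionally accurate} if
$\sup_{t\le T_N}\|\Psi-\rad\|/\|\rad\|\to0$.

\begin{theorem}\label{t:iff}
The following conditions are necessary and sufficient.
\begin{center}\upshape
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
 & even $N$ & odd $N$\\ \hline
accurate in norm & $N/\eta\to0$ &
 the same, and $\min\{\alpha/\eta,\ \eta/N^2\}\to0$\\
conditionally accurate & $N^2\ln(N+2)/\eta^2\to0$ &
 the same, and $\alpha/\eta\to0$
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
We pass to subsequences where needed. By Theorem~\ref{t:low}(a), either kind of
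accuracy forces $\epsilon\to0$.

Conditional accuracy implies $F\to1$, and so $\|K_{21}\|_2\to0$ by \eqref{F},
uniformly on $[0,T_N]$. Suppose that $N\to\infty$ through even values. Apply
\eqref{oc} with $t$ a small fixed fraction of $T_N$. It gives a time at which
$\|K_{21}\|_2^2\gtrsim\|X\|_2^2\gtrsim\epsilon^2\ln N$. For odd $N$, the block
$K_{21}$ contains the corresponding block for $N+1$ with one column removed.
That column has norm $O(\epsilon)$ by \eqref{UR}, so the same lower bound holds.
Thus $\epsilon^2\ln(N+2)\to0$ is necessary for both parities. For bounded $N$
this condition is just $\epsilon\to0$.

Under these necessary conditions, Theorem~\ref{t:law} lets us replace $\Psi$ by
$\Psi_*$. This settles even $N$. For odd $N$ we have
$\|\Psi_*\|\asymp\|\rad\|\asymp e^{-\Gamma^{(N-1)}t/2}$ on $[0,T_N]$, and at all
times
\begin{equation}\label{diff}
\|\Psi_*-\rad\|=\sin\theta\;e^{-\Gamma^{(N-1)}t/2}\,
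|e^{-iE_Nt}-e^{-iE_{N+1}t}| .
\end{equation}
If $\alpha/\eta\to0$, then $\theta\to0$ and both kinds of accuracy hold.

Suppose instead that $\alpha/\eta$ stays bounded away from zero. By
\eqref{split}, $E_{N+1}-E_N=\Omega[1+o(1)]$ with $\Omega$ real and of order
$N^2/\eta$. At $t=\pi/\Omega=o(T_N)$ the last factor in \eqref{diff} tends to
$2$, so conditional accuracy fails. Accuracy in norm also fails unless
$\Gamma^{(N-1)}/\Omega\to\infty$, that is, unless $N^2/\eta\to\infty$. In that
case \eqref{diff} is at most $2\Omega t\,e^{-\Gamma^{(N-1)}t/2}$, which tends to
zero uniformly in $t$.
\end{proof}

In the last case the gas loses an atom before the unpaired one has time to
oscillate within its doublet.

\section{Conclusions}\label{sec:con}

The numerical observations of \cite{kos23} have been replaced by rate formulas
and by a decay law with a proved error bound, whose order is exact for even $N$.
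The parity effect turns out to have two parts. For $\alpha\ll\eta$ it reduces to
the ratio \eqref{ratio}. For $\alpha\gtrsim\eta$ it changes the decay law
itself: an even gas keeps a single exponential, while an odd gas follows the
two-exponential law \eqref{P}. There are also two critical scales for the
particle number. The radiating state loses accuracy in norm at $N\sim\eta$, but
it stops describing the surviving wave function already at
$N\sim\eta/\sqrt{\ln\eta}$.

We have not evaluated the absolute constants, so the bounds do not give
numerical error bars at moderate barriers such as $\eta=10$. The criteria
concern the full wave function, and individual observables may remain accurate
beyond them. Finite interaction strength is not covered.

\end{document}
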